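# EXACT PHASE STRUCTURE OF PERTURBED SCALE-FREE NETWORKS

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper takes up the work of Burda, Jurkiewicz and Krzywicki on simple graphs with degree distribution $p_k\propto k^{-\beta}$, perturbed by a weight $e^G$ per triangle. We replace their perturbative treatment by exact large $N$ results, with proofs. For $2<\beta<3$ we find the large deviation function of the number of triangles. It yields the scaling function of the smooth phase and the coupling $G_{out}\propto N^{-(3-\beta)/(5-\beta)}$ at which this phase ends, both different from the earlier predictions. Below $G_{out}$ the lifetime of the smooth phase is at least a stretched exponential in $N$. For every $\beta>2$ we also calculate the free energy and locate a first order transition to the crumpled phase at $G_c\propto N^{-1/2}$.

## I. INTRODUCTION

Real networks have hubs and they have many triangles. The simplest equilibrium model with both features weights the nodes according to their degrees and gives a reward for each triangle. Such a reward can make the graph collapse into a dense lump [1]. For Erdős–Rényi graphs a barrier protects the homogeneous, or smooth, phase from this crumpled one [2]. The question is whether the protection survives when hubs are present.

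The model was introduced in ref. [3]. Up to normalization its partition function is

$$Z(G)=\frac1{(m-1)!!}\sum_M e^{GT}\prod_{j=1}^N p_{k_j}k_j!\,,\qquad T=\tfrac16{\rm Tr}M^3. \tag{1}$$

The sum is over adjacency matrices of simple graphs with $N$ nodes and $L=m/2$ links, and $k_j$ are the degrees. We assume only that $p_k$ is a probability distribution with $p_k\sim ak^{-\beta}$, $a>0$, $\beta>2$, and that $m=\mu N+O(1)$, where $\mu=\sum_k kp_k$.

Let us recall what ref. [3] concluded for $2<\beta<3$. Power counting of diagrams, with degrees cut at $\sqrt N$, gave $T_0\propto N^{3(3-\beta)/2}$ triangles at $G=0$. It also gave a scaling law for $\langle T\rangle/T_0$ in the variable $GT_0^{2/3}$. Three terms of the scaling function were estimated, and its growth was guessed to be nearly exponential. Simulations suggested that the smooth phase ends at $G_{out}\propto N^{\beta-3}$. The stability of this phase was left as an open problem.

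The closest later work is that of Dorogovtsev, Mendes, Povolotsky and Samukhin [4]. By a saddle point calculation at $G=0$ they found a Gaussian cut-off at the smaller scale $N^{1/(5-\beta)}$ (see also the simulations of ref. [5]). The triangle interaction has been treated by mean field theory without degree weights [6]. With frozen degrees it has been studied numerically and by nonrigorous methods [7,8]. Rigorous results concern other ensembles: the typical number of triangles for frozen scale-free degrees [9], and its upper tail for sparse Erdős–Rényi graphs [10] and for scale-free graphs with hidden variables [11]. They do not apply to (1), where the degrees respond both to the interaction and to the exclusion of multiple links. To our knowledge the model (1) with $2<\beta<3$ has remained unsolved for $G\neq0$.

We will prove that it has two thresholds:

$$G_c\sim\frac{\gamma_c}{\sqrt m},\qquad G_{out}\sim\frac{\theta^\theta}{(1+\theta)^{1+\theta}}\,(6T_0)^{-1/3},\qquad \theta=\frac{3-\beta}{5-\beta}. \tag{2}$$

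Here $T_0\propto N^{3\theta}$, and all constants are determined below. The smooth phase is the equilibrium state below $G_c$, is metastable between the two thresholds and disappears at $G_{out}$. The formula for $G_c$ holds for all $\beta>2$.

In Sect. II we collect estimates valid for general degrees. They are applied to scale-free graphs in Sect. III, where each result is stated precisely and then proved. Sect. IV compares the results with published data and Sect. V contains a summary.

## II. BEYOND THE DIAGRAMMATIC RULES

Draw the degrees ${\bf k}=(k_1,\dots,k_N)$ independently from $p_k$. If they sum to $m$, attach $k_j$ stubs to node $j$ and pair the stubs uniformly at random [12]. A simple graph arises from $\prod_j k_j!$ pairings. Hence

$$Z(G)=\sum_t e^{Gt}P^*(T=t), \tag{3}$$

where $P^*(\cdot)$ is the probability that the degrees sum to $m$, the graph is simple *and* the indicated event occurs. We write $P_{\bf k}$ and $\langle\cdots\rangle_{\bf k}$ for the random pairing with given degrees, and $P^*_{\bf k}(\cdot)=P_{\bf k}(\text{simple and }\cdot)$. Set

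$$y_i=k_i/\sqrt m,\qquad u_{ij}=y_iy_j,\qquad \nu=\sum_iy_i^2 .$$

Let $\pi_{ij}=\min(1,2u_{ij})$ if $i\ne j$ and $k_i,k_j\geq2$, and $\pi_{ij}=0$ otherwise. We use the norm $\|Y\|^2=\sum_{i,j}Y_{ij}^2$ and put $\sigma=\|\pi\|$. The symbol $(k)_w$ is a falling factorial, $\ell=\ln N$, and $c,C$ are positive constants that may change from line to line.

**(a) Short cycles.** Let $Q_j$ count the sequences of $j$ distinct nodes forming a cycle. Thus $Q_3=6T$ and $Q_4=\sum_{i\neq i'}c_{ii'}(c_{ii'}-1)$, where $c_{ii'}$ is the number of common neighbours. For $j=3,4$ and integer $r\le m/16$,

$$\langle Q_j^r\rangle_{\bf k}\le(\sigma^2+8r)^{jr/2}. \tag{4}$$

We use the method of ref. [13]. Any $s\le m/4$ given pairs of nodes are all linked with probability at most $\prod 2u_{ii'}$. Only nodes of degree at least two lie on cycles. Ignoring the pairs with $2u_{ii'}>1$, we can therefore use the bound $\prod\pi_{ii'}$. Expand $Q_j^r$ and sum over the last cycle with the others fixed. This gives a factor at most ${\rm Tr}\,\pi'^j\le\|\pi'\|^j$, where $\pi'$ is $\pi$ with at most $8r$ entries raised to one. Iteration gives (4).

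**(b) The price of simplicity.** For every degree sequence and every $\Lambda>0$,

$$P_{\bf k}(\text{simple})\le e^{-c\sigma^2},\qquad P^*_{\bf k}(6T\ge\Lambda^3)\le Ce^{-c\Lambda^2}. \tag{5}$$

Give the nodes independent uniform times $t_i\in[0,1]$. At time $t_i$ reveal the partners of the free stubs of $i$, and let $d_j$ be the number of free stubs at $j$ just before this. If no loop is formed, the partners are a uniform $d_i$-subset of the $m'\le m$ other free stubs.

Let $n_j$ of the partners belong to $j$, and put $v=d_id_j/m'$. For $d_i,d_j\ge2$ the variable $n_j(n_j-1)$ has mean at least $v^2/4$ and second moment at most $v^4+4v^3+2v^2$. So $n_j\ge2$ with probability at least $c\min(1,v)^2$. Multivariate hypergeometric variables are negatively associated [14], which implies ${\rm Prob}(\text{all }n_j\le1)\le\prod_j{\rm Prob}(n_j\le1)$. The step therefore creates no loop or multiple link with probability at most $e^{-cY_i}$. Here $Y_i=\sum_j\min(1,d_id_j/m)^2$, summed over $j\ne i$ with $d_i,d_j\geq2$. Successive conditioning shows that $1_{\rm simple}\exp(c\sum_iY_i)$ has mean at most one.

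Now fix a simple graph and average over the times. Given $t_i<1/8<t_j$, Markov's inequality shows that $d_i>k_i/2$ and $d_j>k_j/2$ with probability at least $1/2$. Thus $\sum_iY_i$ has average at least $c\sigma^2$, and Jensen's inequality gives the first bound.

The second bound follows from the first if $\sigma\ge\Lambda/2$. Otherwise use (4) with $r=\lfloor\Lambda^2/32\rfloor$. We may assume $\Lambda^2\le m$, since $6T\le\|M\|^3=m^{3/2}$.

**(c) Comparison with independent links.** Let $V$ be a set of $n$ nodes of total degree $D=\rho m$, and $M_V$ the multigraph induced on it. If $B$ is a simple graph on $V$ with $E$ links and degrees $w_i\le k_i$, then

$$P_{\bf k}(M_V=B)=\frac{2^{D-E}(L)_{D-E}}{(m)_D}\prod_{i\in V}(k_i)_{w_i}. \tag{6}$$

To see this, place the stubs in $L$ boxes with two slots each. The $E$ chosen pairs of stubs and the other $D-2E$ stubs of $V$ must occupy distinct boxes.

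For $0\le\rho<1$ we have

$$(k)_w\le k^w(1-\rho)^{w-k-1}e^{-k\rho},\qquad (m)_D\ge m^D(1-\rho)^{D-m}e^{-D}.$$

Both follow by comparing $\sum_j\ln(1-j/k)$ with an integral. In the first, which is a known bound on the ratio of binomial to Poisson probabilities [15], it suffices to check the minimizing value $\rho=(w-1)/k$. Apply it to each $(k_i)_{w_i}$. Apply it also to $(L)_{D-E}$, with $1-\rho$ replaced by $(1-\rho)^2$. Collecting the factors gives

$$P_{\bf k}(M_V=B)\le\frac{e^{-D^2/2m}}{(1-\rho)^{n+2}}\prod_{i<j}u_{ij}^{B_{ij}}\le\frac1{(1-\rho)^{n+2}}\prod_{i<j}e^{-u_{ij}}u_{ij}^{B_{ij}}, \tag{7}$$

where the products are over pairs in $V$.

**(d) Switchings.** A switching [16] replaces two stub pairs $e_1e_2$, $e_3e_4$ by $e_1e_3$, $e_2e_4$. Let $\mathcal E$ be a set of pairings. Suppose that in each member containing $e_1e_2$, at least $m'$ choices of $e_3$ lead again to $\mathcal E$. The result determines the original pairing and $e_3$, so

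$$P_{\bf k}(e_1e_2\text{ is present}\mid\mathcal E)\le1/m'. \tag{8}$$

As an application, list all possible loops and after them all possible double links, specifying their stubs. Forbid these defects one at a time. Switch only with links whose ends are at distance more than one from both ends of $e_1e_2$. This creates no defect already forbidden, and $m'=m-O(k_{max}^2)$. The next loop then has conditional probability at most $1/m'$, and the next double link at most $1/m'^2$. The list contains at most $m\nu/2$ loops and $m^2\nu^2/4$ double links. Hence, for $k_{max}=o(\sqrt m)$,

$$P_{\bf k}(\text{simple})\ge\exp\big[-(1+o(1))(\nu^2/4+\nu/2)\big]. \tag{9}$$

**(e) Low rank approximation.** We borrow a covering idea from ref. [17]. For $r\ge2$ there is a family of $e^{O(nr\ln r)}$ symmetric $n\times n$ matrices $H$ with $\|H\|=1$, such that every real symmetric $Y$ satisfies

$${\rm Tr}Y^3\le({\rm Tr}\,YH)^3+4\|Y\|^3/\sqrt r \tag{10}$$

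for some member of the family. Indeed, let $Y_r$ retain the $r$ eigenvalues of largest modulus. The others have modulus at most $\|Y\|/\sqrt r$, so ${\rm Tr}Y^3\le\|Y_r\|^3+\|Y\|^3/\sqrt r$. Moreover $\|Y_r\|={\rm Tr}\,YH_0$ with $H_0=Y_r/\|Y_r\|$. Discretizing $r$ eigenvalues and eigenvectors gives a family of the stated size which approximates every such $H_0$ within $1/r$. This adds an error of at most $3\|Y\|^3/r$.

## III. SCALE-FREE GRAPHS

### A. Case $2<\beta<3$, $G=0$

Define $h$ and $\kappa$ by

$$\int_0^\infty z^{1-\beta}\big(e^{hz-z^2/2}-1\big)dz=0,\qquad\kappa=\int_0^\infty z^{2-\beta}e^{hz-z^2/2}dz. \tag{11}$$

The first integral is negative at $h=0$ and increases to infinity, so $h$ is unique and positive. Put

$$K=\Big(\frac{m^2}{a\kappa N}\Big)^{\frac1{5-\beta}},\qquad\lambda=\frac m{K^2},\qquad T_0=\frac{\lambda^3}6,\qquad X=\Big(\frac T{T_0}\Big)^{1/3}. \tag{12}$$

Notice that $\lambda\propto N^\theta$ and $a\kappa NK^{1-\beta}=\lambda^2$.

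*We will prove that for every interval $\mathcal I\subset[0,\infty)$ of positive length*

$$\lim_{N\to\infty}\lambda^{-2}\ln P^*(X\in\mathcal I)=-\inf_{x\in\mathcal I}\Phi(x), \tag{13}$$

*where*

$$\Phi(x)=\frac{x^2}4+J(x),\qquad J(x)=\frac{3-\beta}{2(\beta-1)}\,x^{-\frac{\beta-1}{3-\beta}}. \tag{14}$$

The only minimum of $\Phi$ is at $x=1$, so $T/T_0\to1$ in probability at $G=0$.

The term $x^2/4$ is the cost of avoiding double links, and $J$ is the cost of cutting the tail of $p_k$. The main difficulty is to show that no arrangement of hubs or cliques produces triangles more cheaply. We call a probability *negligible* if, for every $A'$, it is below $e^{-A'\lambda^2}$ at large $N$. The proof has six steps.

**(i) Admissible degrees.** Let $k_0=K/\ell^2$ and

$$V=\{i:k_i>k_0\},\qquad V'=\{i:K/\ell<k_i\le2K/\ell\}.$$

Apart from an event of negligible probability, degrees summing to $m$ satisfy

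$$\sum_{i\notin V}y_i^2\le C\lambda\ell^{-2(3-\beta)},\qquad|V'|\ge c\lambda^2\ell^{\beta-1},\qquad D\le CNk_0^{2-\beta}. \tag{15}$$

This is Bernstein's inequality for the sums of the independent variables $k_i^21_{i\notin V}$, $1_{i\in V'}$ and $k_i1_{i\notin V}$. The last sum equals $m-D$; it has mean $m-O(Nk_0^{2-\beta})$ and variance $O(Nk_0^{3-\beta})$. In all three cases the exponent is at least $c\lambda^2\ell^{\beta-1}$. By (15), $\rho=O(N^{-c})$ and $|V|\le D/k_0=O(\lambda^2\ell^4)$. The prefactor in (7) is therefore $e^{o(\lambda^2)}$.

Fix a large $A$. Call ${\bf k}$ *admissible* if it sums to $m$, obeys (15) and has $\sigma^2\le A\lambda^2$. By (5) the other sequences contribute at most $e^{-cA\lambda^2}$ to $P^*$. Steps (ii)–(iv) hold uniformly over admissible sequences.

Let $\delta=\ell^{-1/4}$. Call a pair $i\neq j$ *heavy* if $u_{ij}>\delta$ and *light* otherwise. The number of heavy pairs in $V$ is at most

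$$\sigma^2/\delta^2=O(\lambda^2\ell^{1/2})=o(|V'|).$$

So the node of largest degree forms a light pair with some node of $V'$. Consequently all heavy pairs lie in $V$, and $u_{ij}\le2\delta$ whenever $j\in V'$. Keeping only these last terms in $\sigma^2$, we get $\sigma^2\ge c\lambda\ell^{\beta-3}\sum_{i\in V}y_i^2$. Together with (15) this gives

$$\nu=O(\lambda\ell^{3-\beta}),\qquad\sum_i\sum_{j\notin V}u_{ij}^2=o(\lambda^2). \tag{16}$$

Define $\hat M_{ij}=u_{ij}$ if $u_{ij}\le\delta$ and $\hat M_{ij}=M_{ij}$ otherwise, the diagonal included. For a simple graph $\|\hat M\|^2=O(\lambda^2\ell^{1/2})$. By (16), the diagonal of $\hat M$ and its entries outside $V\times V$ have norm $o(\lambda)$.

For a constant $R$ set $\nu_R=\sum_{k_i\le RK}y_i^2$ and $D_R=\sum_{k_i>RK}k_i$. The sum $\nu'$ of $y_i^2$ over $i\in V$ with $y_i\le1$ obeys $\nu'^2-\nu'\le\sigma^2$. If $k_i>RK$ then $y_i\le y_i^2\sqrt\lambda/R$, and if $y_i>1$ then $y_i\le y_i^2$. Thus $D_R/\sqrt m\le\nu'\sqrt\lambda/R+\nu$, and at large $N$

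$$\nu_R=O(\lambda),\qquad D_R\le2\sqrt A\,\lambda^2K/R. \tag{17}$$

**(ii) Light links can be replaced by their averages.** We claim that for every $\epsilon>0$

$$P^*_{\bf k}\big(6T>(1+\epsilon){\rm Tr}\hat M^3+\epsilon\lambda^3\big)\ \text{ is negligible}. \tag{18}$$

As in the work on Erdős–Rényi graphs [18], we separate the links lying in many triangles. Fix $A'$. By (4) with $r=\lceil\lambda^2\rceil$, there is a constant $\omega$ such that $Q_4\le\omega\lambda^4$ except with probability $e^{-A'\lambda^2}$. Now set $r=\lceil2A'\lambda^2/\ln(1+\epsilon)\rceil$ and choose a constant $\eta>0$ with $36r\eta\le\epsilon\lambda^2$. A light link is *thick* if it lies in at least $\eta\lambda$ triangles.

Suppose that a simple graph with $Q_4\le\omega\lambda^4$ has more than $\epsilon'\lambda^2$ thick links, where $\epsilon'=\epsilon^2/(144\omega)$. Colour $\lfloor L/2\rfloor$ randomly chosen links red and the rest blue. A triangle on a given link has that link blue and its other sides red with probability $1/8+o(1)$. So, with probability at least $1/16$, a thick link is blue and its ends have at least $\eta\lambda/16$ common red neighbours. With probability at least $1/32$, this happens to at least $s=\lceil\epsilon'\lambda^2/32\rceil$ thick links.

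On the other hand, a red graph with $Q_4\le\omega\lambda^4$ has only $O(\lambda^2)$ pairs with so many common neighbours. Given the red links, the blue ones are a uniform pairing of at least $m/2$ stubs. They link $s$ light pairs among these candidates with probability at most $2^{O(\lambda^2)}(3\delta)^s$. This is negligible because $\delta\to0$. We may thus assume that there are at most $\epsilon'\lambda^2$ thick links. By the Schwarz inequality they lie in at most $(\epsilon'\lambda^2Q_4)^{1/2}\le\epsilon\lambda^3/12$ triangles.

Next let $T'$ count the triangles with a light link but no thick one. Each shares a light link with at most $3\eta\lambda$ triangles, itself included. So there are at least $(T'-3r\eta\lambda)_+^r$ sequences of $r$ triangles in which each has a light link and no two share one.

Condition on the multiplicities, zero or one, of all heavy pairs. Switching a light link with a link having both ends outside $V$ preserves this condition. We can therefore apply (8) to up to $3r$ prescribed light links in turn, with $m'=m-2D-6r\sim m$. The mean number of the above sequences is then at most $[(1+o(1))\Sigma]^r$. Here $\Sigma$ is the sum of $\hat M_{ij}\hat M_{jl}\hat M_{li}$ over unordered triples containing a light pair. By Markov's inequality,

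$$T'\le(1+\epsilon)\Sigma+3r\eta\lambda$$

except with probability $e^{-A'\lambda^2}$. Finally, $\Sigma$ plus the number of triangles with three heavy links is at most ${\rm Tr}\hat M^3/6$. Since $A'$ was arbitrary, (18) follows.

**(iii) Many triangles.** We now find the sharp constant in (5):

$$P_{\bf k}^*(X\ge x)\le\exp\big[-\lambda^2x^2/4+o(\lambda^2)\big]. \tag{19}$$

Number the nodes by decreasing degree and let $n_1=\lceil\lambda^{3/2}\rceil$. If $u_{ij}>\delta$ with $j>n_1$, there are at least $i(n_1-1)/2$ heavy pairs. Hence $i\le n_0$, for some $n_0=O(\sqrt{\lambda\ell})$.

Let $\Pi$ project onto the span of $y$ and the first $n_1$ coordinate vectors. A row $i>n_0$ of $\hat M$ equals $y_iy_j$ in the columns $j>n_1$. So $Y=\hat M(1-\Pi)$ vanishes outside its first $n_0$ rows. It follows that $Y=\Pi Y$ and $\hat M=\Pi\hat M\Pi+Y+Y^T$, whence

$${\rm Tr}\hat M^3={\rm Tr}(\Pi\hat M\Pi)^3+3\,{\rm Tr}(Y^T\hat MY).$$

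The last trace involves only the upper left $n_0\times n_0$ block of $\hat M$, whose entries lie in $[0,1]$. It is at most $n_0\|\hat M\|^2=o(\lambda^3)$.

Apply (10) on the range of $\Pi$, with $r=\lceil\ell^2\rceil$. The error is $o(\lambda^3)$. The family has $e^{o(\lambda^2)}$ members and depends only on ${\bf k}$. Fix $0<x'<x$. By (18), outside a negligible event $X\ge x$ implies ${\rm Tr}\,\hat MH\ge x'\lambda$ for some member $H$. With $v_{ij}=x'\lambda|H_{ij}|$ and sums over $i<j$ in $V$, we then have

$$\sum v_{ij}\hat M_{ij}\ge\tfrac12x'^2\lambda^2-o(\lambda^2),\qquad\sum v_{ij}^2\le\tfrac12x'^2\lambda^2.$$

Use (7) to bound the mean of $1_{\rm simple}\exp\sum v_{ij}\hat M_{ij}$. The sum over $B$ factorizes. A heavy pair contributes

$$e^{-u}(1+ue^v)\le e^{v-1+e^{-v}}\le e^{v^2/2},$$

since the maximum over $u$ is at $u=1-e^{-v}$. A light pair contributes

$$e^{-u}(1+u)e^{vu}\le e^{vu-(1-\delta)u^2/2}\le e^{v^2/[2(1-\delta)]}.$$

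The mean is thus at most $\exp[x'^2\lambda^2/4+o(\lambda^2)]$. Markov's inequality, a sum over $H$ and the limit $x'\to x$ give (19).

**(iv) Few triangles.** For fixed $R$ and $\epsilon>0$,

$$P^*_{\bf k}(X\le\nu_R/\lambda-\epsilon)\ \text{ is negligible}. \tag{20}$$

By (7) and $e^{-u}\le1/(1+u)$, it suffices to consider independent links on $V$ with probabilities $u_{ij}/(1+u_{ij})$. Let $T''$ count the triangles on nodes with $k_0<k_i\le RK$. For these nodes $u_{ij}\le R^2/\lambda$, so (15) and (17) give $\langle T''\rangle=\nu_R^3/6+o(\lambda^3)$.

Janson's inequality [19] states that ${\rm Prob}(T''\le\langle T''\rangle-t)\le e^{-t^2/2\bar\Delta}$. Here $\bar\Delta$ is the mean number of ordered pairs of triangles, possibly equal, that share a link. In our case $\bar\Delta\le\langle T''\rangle(1+3R^2\nu_R/\lambda)=O(\lambda^3)$. A deficit of order $\lambda^3$ has probability at most $e^{-c\lambda^3}$, which proves (20).

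**(v) The cost of the degrees.** Given $x>0$, set

$$\zeta=x^{1/(3-\beta)},\qquad\psi(z)=\frac{hz}\zeta-\frac{z^2}{2\zeta^2}. \tag{21}$$

Integration by parts and (11) give

$$\int_0^\infty z^{-\beta}\big(e^{\psi(z)}-1-hz/\zeta\big)dz=-\frac{\kappa\,\zeta^{1-\beta}}{\beta-1}.$$

The bracket is $O(\min(z,z^2))$, so the corresponding sum over $k=Kz$ converges to this integral by dominated convergence. Since $N/K^2=O(\lambda)$, we obtain

$$N\ln\sum_kp_ke^{\psi(k/K)}=\frac{hm}{\zeta K}-\frac{\zeta^{1-\beta}}{\beta-1}\lambda^2+o(\lambda^2). \tag{22}$$

Replacing $\psi$ by $\psi_R=\psi1_{z\le R}$ changes (22) by $O(\lambda^2/R)$. By (17), an admissible sequence with $\nu_R\le x\lambda$ satisfies

$$\sum_i\psi_R(k_i/K)\ge\frac{hm}{\zeta K}-\frac{x\lambda^2}{2\zeta^2}-O(\lambda^2/R).$$

Observe that $\zeta^{1-\beta}/(\beta-1)-x/(2\zeta^2)=J(x)$. Any set $\mathcal K$ of such sequences therefore has probability at most

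$$\exp\big[-\lambda^2J(x)+O(\lambda^2/R)\big]\,\tilde P(\mathcal K), \tag{23}$$

where under $\tilde P$ the degrees are independent with law proportional to $p_ke^{\psi_R(k/K)}$.

Let $0\le x_1<x_2$. Combine (19), (20) and (23), the last with $x=x_2+\epsilon$ and $\tilde P\le1$. Take successively $N\to\infty$, $R\to\infty$, $\epsilon\to0$ and $A\to\infty$. The result is

$$P^*(x_1\le X\le x_2)\le\exp\big[-\lambda^2\big(x_1^2/4+J(x_2)\big)+o(\lambda^2)\big]. \tag{24}$$

Large values of $X$ are controlled by (5). Cutting a bounded part of $\mathcal I$ into short intervals gives the upper bound in (13).

**(vi) The lower bound.** Set aside $n_1$ nodes. Draw the other degrees from the law proportional to $p_ke^{\psi(k/K)}$, with $h$ replaced by a number $h_N$ chosen so that their total has mean $m-2Kn_1$.

A fixed value $h'$ in place of $h$ shifts the mean degree away from $\mu$ by

$$a(\zeta K)^{2-\beta}\Big[\int_0^\infty z^{1-\beta}\big(e^{h'z-z^2/2}-1\big)dz+o(1)\Big].$$

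The required shift is $O(Kn_1/N)=o(K^{2-\beta})$. Hence $h_N\to h$.

The total degree has variance $O(\lambda^2K^2)$, and $\nu$ has variance $O(1)$. So, with probability tending to one, the total is within $Kn_1$ of its mean, $k_{max}\le\ell K$ and $\nu/\lambda=x+o(1)$. Likewise $\nu_R/\lambda>x-\epsilon$ if $R$ is large. Give the reserved nodes degrees between $K-1$ and $3K+1$ so that the sum is exactly $m$. This costs a factor $e^{-O(n_1\ell)}$ and changes $\nu$ by $o(\lambda)$.

Undoing the change of law with (22), we find that these sequences have probability at least $\exp[-\lambda^2J(x)-o(\lambda^2)]$. As $\sigma\le2\nu$, all but a negligible part of them are admissible when $A$ is large. By (9) they give simple graphs with probability at least $\exp[-\lambda^2x^2/4-o(\lambda^2)]$. They have $\hat M=yy^T$, so ${\rm Tr}\hat M^3=\nu^3$. By (18) and (20), $|X-x|\le2\epsilon$ outside a negligible event. This completes the proof of (13).

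### B. Case $2<\beta<3$, $G\propto N^{-\theta}$

Let $G\lambda\to g$, so that $GT=(g+o(1))\lambda^2X^3/6$. To isolate the smooth phase we put a wall at a finite value $b$, keeping in (1) only graphs with $X\le b$. By (13) and Laplace's method, $X$ then concentrates at the minimum over $(0,b]$ of $\Phi_g(x)=\Phi(x)-gx^3/6$. We have

$$\Phi_g'(x)=\frac{x^2}2\Big[\frac{1-x^{-1/\theta}}x-g\Big].$$

The fraction rises from $-\infty$ to a single maximum at $x_*=(1+1/\theta)^\theta$ and then decreases to zero. Its maximal value is

$$g_*=\frac{\theta^\theta}{(1+\theta)^{1+\theta}}. \tag{25}$$

For $g\geq g_*$ the function $\Phi_g$ is strictly decreasing. Then $X\to b$ wherever the wall is placed, and there is no smooth phase.

For $g<g_*$ it has a local minimum at $x_-$, followed by a maximum at $x_+$ (we set $x_+=\infty$ if $g\le0$). *For every finite $b\in(x_-,x_+]$ we obtain, in probability and in the mean,*

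$$\frac T{T_0}\to f(g)=x_-^3,\qquad x_-=(1-gx_-)^{-\theta}. \tag{26}$$

The smooth phase thus ends at the spinodal point $G_{out}=g_*/\lambda$, as announced in (2). Lagrange inversion for the variable $gx_-$ gives all the coefficients of the scaling function:

$$f(g)=\sum_{n\ge0}\frac3{n+3}\binom{n-1+(n+3)\theta}{n}g^n=1+3\theta g+\tfrac32\theta(1+5\theta)g^2+\cdots \tag{27}$$

The scaling variable is $GT_0^{1/3}$. At the couplings $G\propto N^{\beta-3}$ proposed in ref. [3] one has $g=0$, and $T$ is unchanged to leading order in the smooth phase. Furthermore, $f$ ends in a square root singularity at the finite value $(1+1/\theta)^{3\theta}$. This is less than 4, because $\theta<1/3$.

The degree distribution follows from the same estimates. *In the smooth phase, for fixed $0<z_1<z_2$, the number of nodes with $z_1K<k\le z_2K$ is asymptotic in probability to*

$$N\sum_{z_1K<k\le z_2K}p_k\exp\Big(\frac{hk}{K_g}-\frac{k^2}{2K_g^2}\Big),\qquad K_g=Kx_-^{1/(3-\beta)}. \tag{28}$$

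Indeed, under $\tilde P$ with $x=x_-$ and $R>z_2$, this number is binomial with mean asymptotic to (28), which is of order $\lambda^2$. A fixed relative deviation has $\tilde P\le e^{-c\lambda^2}$, uniformly in large $R$ and in $x$ close to $x_-$. Keep this factor in (23) and apply (24) to a short interval around $x_-$. Comparison with (13) shows that the deviation has vanishing probability.

At $g=0$, formally setting $h=0$ in $\kappa$ and in (28) reproduces the Gaussian cut-off of ref. [4]. We thus confirm the exponent found there, but not the shape or the constant. The linear term is forced by the fixed number of links: the stubs removed from the tail must go to other nodes.

We turn to stability. Consider any Markov dynamics that preserves the weights (1) and changes a bounded number of links per step, for example Metropolis rewiring. Start it from the ensemble with the wall, and let it run without the wall. *For every $\epsilon>0$, with probability tending to one, it does not cross $X=b$ during the first*

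$$\exp\big\{\lambda^2\big[\Phi_g(b)-\Phi_g(x_-)-\epsilon\big]\big\} \tag{29}$$

*steps.* For $0<g<g_*$ the best choice is $b=x_+$. The barrier $\Phi_g(x_+)-\Phi_g(x_-)$ is positive and behaves like $1/(12g^2)$ at small $g$.

To prove (29), note that by (4) and (5) the event $Q_4>\lambda^5$ is negligible under $P^*$. It remains so in the ensemble with the wall, where $|GT|=O(\lambda^2)$. If $Q_4\le\lambda^5$, any two nodes have $O(\lambda^{5/2})$ common neighbours, and one step changes $X$ by $o(1)$. By (13), the graphs from which the wall can be crossed therefore have initial probability at most $\exp\{-\lambda^2[\Phi_g(b)-\Phi_g(x_-)-o(1)]\}$.

Since the weights are stationary, the probability of any graph with $X\le b$ never exceeds its initial value. Summing over the steps gives the claim.

### C. Case $\beta>2$, $G\propto N^{-1/2}$

We now remove the wall and set $G=\gamma/\sqrt m$ with $\gamma\ge0$. The crumpled phase is described by three numbers: the fraction $\rho$ of stubs belonging to a core of hubs, the fraction $\tau$ of links inside the core, and the link density $q$ of the core. Their range is $0\le\tau\le\rho$, $2\rho-\tau\le1$, $0\le q\le1$. Define

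$$\mathcal S(\rho,\tau,q)=U(\rho)+W(\rho,\tau)+\tfrac12\tau\chi(q),$$

where

$$U(\rho)=\sup_{t\ge0}\Big[-t(1-\rho)-\frac1\mu\ln\sum_kp_ke^{-tk}\Big],$$

$$\begin{aligned}W(\rho,\tau)={}&\tfrac12\tau\ln\tau+(\rho-\tau)\ln(\rho-\tau)+\tfrac12(1-2\rho+\tau)\ln(1-2\rho+\tau)\\&-\rho\ln\rho-(1-\rho)\ln(1-\rho),\end{aligned}$$

$$\chi(q)=1+\frac{1-q}q\ln(1-q)=\sum_{n\ge1}\frac{q^n}{n(n+1)}.$$

Clearly $U\ge0$. Also $W\ge0$, being half a mutual information. The function $\chi$ is convex and $\chi(q)\ge q/2$.

*We will prove that*

$$\lim_{N\to\infty}\frac{\ln Z}m=F(\gamma)=\max_{\rho,\tau,q}\Big[\frac\gamma6(\tau q)^{3/2}-\mathcal S(\rho,\tau,q)\Big]. \tag{30}$$

For any set $V$, Stirling's formula turns (6) into

$$P_{\bf k}(M_V=B)=\frac{\prod_i\binom{k_i}{w_i}}{\binom D{2E}}\cdot\frac{\prod_iw_i!}{(2E-1)!!}\cdot e^{-mW(\rho,\tau)+O(\ell)},\qquad\tau=\frac{2E}m. \tag{31}$$

The first factor is at most one.

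For the upper bound take $V=\{i:k_i>N^{1/3}\}$, so that $|V|=O(N^{2/3})$. At most $mN^{1/3}=o(m^{3/2})$ triangles are not contained in $V$. Apply (10) to $B=M_V$ with $r=\lceil\ell^2\rceil$. One of $e^{o(m)}$ matrices $H$ satisfies

$${\rm Tr}\,BH\ge(6T)^{1/3}-o(\sqrt m). \tag{32}$$

Fix $V$, the numbers $k_i,w_i$ for $i\in V$, the value of $T$ and the matrix $H$. There are $e^{o(m)}$ such classes. Let $\mathcal B$ be the set of cores occurring in a class and $\bar B$ their arithmetic mean. Put $q=\|\bar B\|^2/2E\in[0,1]$, or $q=0$ if $E=0$. Averaging (32) gives

$$(6T)^{1/3}\le\sqrt{\tau qm}+o(\sqrt m). \tag{33}$$

Subadditivity of entropy gives

$$\ln|\mathcal B|\le-\sum_{i<j}\big[\bar B_{ij}\ln\bar B_{ij}+(1-\bar B_{ij})\ln(1-\bar B_{ij})\big].$$

The row sums of $\bar B$ are $w_i$, so

$$\ln\frac{\prod_iw_i!}{(2E-1)!!}=\sum_{i<j}\bar B_{ij}\ln\frac{w_iw_j}{2E}-E+o(m)\le\sum_{i<j}\bar B_{ij}\ln\bar B_{ij}-E+o(m).$$

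The last step is Gibbs' inequality, using $\sum_{i<j}w_iw_j/2E\le E$. Adding the two bounds and using the convexity of $\chi$, we get

$$\ln\frac{|\mathcal B|\prod_iw_i!}{(2E-1)!!}\le-\sum_{i<j}\bar B_{ij}\chi(\bar B_{ij})+o(m)\le-E\chi(q)+o(m). \tag{34}$$

Finally, for any $t\ge0$, the degrees outside $V$ sum to $m-D$ with probability at most $e^{t(m-D)}(\sum_kp_ke^{-tk})^{N-|V|}$. Take the class contributing most to $Z$, and pass to a subsequence along which $(\rho,\tau,q)$ converges. Combining (31), (33) and (34) and then optimizing over $t$ gives the upper bound in (30).

For the lower bound, let $k_{min}$ be the least degree with $p_k>0$. The function $U$ is continuous on $[0,1-k_{min}/\mu]$ and infinite beyond. It is therefore enough to realize an interior point $(\rho,\tau,q)$ with $\rho<1-k_{min}/\mu$.

Take a set $V$ of $n\sim\sqrt{\tau m/q}$ nodes. Tilt the other degrees by $e^{-tk}$, with $t>0$ chosen so that their mean is $(1-\rho)\mu$. The law of large numbers shows that, with probability at least $e^{-mU+o(m)}$ under $p_k$, they sum to $(1-\rho)m+o(m)$ and are all below $\ell^2$. Divide the remaining stubs as equally as possible among the nodes of $V$. This costs only $e^{-O(n\ell)}$, because $p_k$ has a power tail.

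Almost all graphs $B$ on $V$ with $E=\lfloor q\binom n2\rfloor$ links have all degrees $(1+o(1))qn$ and contain $(1+o(1))(qn)^3/6$ triangles. For them the first factor in (31) is $e^{o(m)}$ and the second is $e^{E\ln q-E+o(m)}$. Their number is $\exp[-E\ln q-E\frac{1-q}q\ln(1-q)+o(m)]$. Summing (31) over them gives $e^{-mW-E\chi(q)+o(m)}$.

It remains to forbid loops and double links not contained in $V$, given $M_V=B$. Repeat the argument leading to (9), switching only with links having both ends outside $V$. A positive fraction of the links are of this kind, and only $O(\sqrt m\,\ell^2)$ are excluded by proximity. So $m'\ge cm$. There are $O(m\ell^2)$ possible loops and $O(m^{5/2}\ell^2)$ possible double links. The cost is $e^{-O(\sqrt m\,\ell^2)}$, and (30) follows.

Let us draw the consequences. The free energy $F$ vanishes for $\gamma\le\gamma_c$ and is positive for $\gamma>\gamma_c$, where

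$$\gamma_c=\inf_{\tau q>0}\frac{6\,\mathcal S(\rho,\tau,q)}{(\tau q)^{3/2}}. \tag{35}$$

Since $\mathcal S\ge\tau q/4$, we have $3/2\le\gamma_c<\infty$. Since $\chi'(q)$ diverges at $q=1$, the optimal core has $q<1$ and is not a complete clique.

*The transition is of first order: for $\gamma>\gamma_c$, with probability tending to one,*

$$T>\frac{9\,m^{3/2}}{16\,\gamma^3}. \tag{36}$$

Indeed, (31), (33) and (34) imply $P^*(T=t)\le\exp[-(6t)^{2/3}/4+o(m)]$. The values of $t$ violating (36) have $Gt\le(6t)^{2/3}/4$. Together they contribute $e^{o(m)}$ to $Z$, whereas $F>0$.

*For $\gamma<\gamma_c$ one has $T=o(m^{3/2})$ in probability. If also $\beta<3$, then $T/T_0\to1$ in probability, without any wall.*

To see this, choose $\gamma'\in(\gamma,\gamma_c)$. As $F(\gamma')=0$, graphs with $6T\ge\epsilon^3m^{3/2}$ contribute at most $\exp[-(\gamma'-\gamma)\epsilon^3m/6+o(m)]$. This proves the first statement. For small $\epsilon$, eq. (5) bounds the contribution of each value $6T=\Lambda^3$ with $b\lambda\le\Lambda\le\epsilon\sqrt m$ by

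$$Ce^{(\gamma\epsilon/6-c)\Lambda^2}\le Ce^{-cb^2\lambda^2/2}.$$

There are polynomially many such values. For large $b$ their sum is much smaller than $Z(0)=e^{-\lambda^2\Phi(1)+o(\lambda^2)}$. What remains is the ensemble with a wall at $b$, and (26) applies with $g=0$.

## IV. COMPARISON WITH PUBLISHED NUMERICAL RESULTS

We have done no simulations, but eq. (12) has no free parameter and can be compared with Table I of ref. [3]. The distribution used there for $\beta=2.5$ has $\mu=2$ and $a=3/(2\sqrt\pi)$. Expanding (11) in powers of $h$ gives $h\approx0.765$ and $\kappa\approx3.43$. Hence $T_0\approx0.618\,N^{3/5}$.

| $N$ | $\langle T\rangle$ measured in [3] | estimated in [3] from measured degrees | eq. (12) |
|---|---|---|---|
| 1024 | 26.36 | 35.49 | 40 |
| 2048 | 42.26 | 54.91 | 60 |
| 4096 | 67.05 | 84.16 | 91 |
| 8192 | 106.2 | 129.5 | 138 |
| 16384 | 167.0 | 198.9 | 209 |

The ratio of the data to our formula rises steadily, from 0.67 to 0.80 for the measured values and from 0.90 to 0.95 for the estimated ones. The effective exponent of the measured values falls from 0.68 to 0.65, away from $3/4$ and towards $3/5$.

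The comparison is less informative for the threshold. The empirical rule $G_{out}\approx2.3\,\langle T\rangle_{G=0}^{-2/3}$ of ref. [3] corresponds to $G_{out}(6\langle T\rangle_{G=0})^{1/3}$ falling from 1.4 to 0.76 over the range of the table. Our limit is $g_*\approx0.58$. These sizes are too small to test eq. (25). Slow convergence in this ensemble was also reported in ref. [5].

## V. SUMMARY AND CONCLUSION

We have determined the large $N$ phase structure of the model of ref. [3] for $2<\beta<3$. The smooth phase is the equilibrium state for $G<G_c$. At $G_c$ a dense core of hubs takes over in a first order transition, and the free energy is given by (30) for every $\beta>2$. The smooth phase survives as a metastable state up to the much larger coupling $G_{out}$, with the number of triangles (26) and the degree cut-off (28).

This answers the question of stability raised in ref. [3]. At any fixed fraction of $G_{out}$ below one, the lifetime is at least $\exp(cN^{2\theta})$ for every local algorithm. The disappearance of the smooth phase at $G_{out}$ is a property of the statistical weights and does not depend on the algorithm.

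Two points remain open. Our bound on the lifetime is one-sided, and a matching upper bound would require control of the relaxation of a particular dynamics. For $\beta\ge3$ we have located the equilibrium transition but not the end of the metastable phase.

The results also limit the use of (1) as a model of clustered networks. For $2<\beta<3$ the interaction multiplies the number of triangles in the smooth phase by a factor smaller than four. Strong clustering without a dense core therefore requires a different Hamiltonian.

## References

[1] D. Strauss, SIAM Rev. **28**, 513 (1986).

[2] Z. Burda, J. Jurkiewicz and A. Krzywicki, *Network transitivity and matrix models*, cond-mat/0310234.

[3] Z. Burda, J. Jurkiewicz and A. Krzywicki, *Perturbing general uncorrelated networks*, cond-mat/0401310.

[4] S. N. Dorogovtsev, J. F. F. Mendes, A. M. Povolotsky and A. N. Samukhin, *Organization of complex networks without multiple connections*, cond-mat/0505193.

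[5] B. Waclaw, L. Bogacz and W. Janke, arXiv:0807.1874.

[6] J. Park and M. E. J. Newman, cond-mat/0412579.

[7] D. Foster, J. Foster, M. Paczuski and P. Grassberger, arXiv:0911.2055.

[8] F. Aguirre López and A. C. C. Coolen, arXiv:2008.11002.

[9] P. Gao, R. van der Hofstad, A. Southwell and C. Stegehuis, arXiv:1812.04289.

[10] S. Chakraborty, R. van der Hofstad and F. den Hollander, arXiv:2112.06526; S. Ganguly, E. Hiesmayr and K. Nam, arXiv:2202.06916.

[11] C. Stegehuis and B. Zwart, arXiv:2303.09198; R. Michielan, C. Stegehuis and B. Zwart, arXiv:2603.06261.

[12] B. Bollobás, European J. Combin. **1**, 311 (1980).

[13] S. Janson, K. Oleszkiewicz and A. Ruciński, Israel J. Math. **142**, 61 (2004).

[14] K. Joag-Dev and F. Proschan, Ann. Statist. **11**, 286 (1983).

[15] L. Dümbgen and J. A. Wellner, Statist. Probab. Lett. **165**, 108862 (2020).

[16] B. D. McKay, Ars Combin. **19A**, 15 (1985); for heavy-tailed degrees see P. Gao and N. Wormald, arXiv:1404.1250.

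[17] N. A. Cook and A. Dembo, arXiv:1809.11148; F. Augeri, Ann. Probab. **48**, 2404 (2020).

[18] S. Chatterjee, Random Struct. Algorithms **40**, 437 (2012); B. DeMarco and J. Kahn, *ibid.* **40**, 452 (2012).

[19] S. Janson, Random Struct. Algorithms **1**, 221 (1990).
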